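\documentclass[runningheads,12pt]{llncs}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[bookmarks=false]{hyperref}

\begin{document}

\title{Beyond the Primes: Symmetric Venn Diagrams on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Symmetric Venn Diagrams on the Sphere}
\institute{}

\maketitle

\begin{abstract}
A Venn diagram on the sphere is transitive if any curve can be carried to any other by an isometry of the whole diagram.
In the plane, rotational symmetry of this kind requires a prime number of curves.
We introduce planar pieces of the hypercube called lenses, and use their products to construct a transitive $n$-Venn diagram for every power of two.
This settles the power-of-two case of a problem from Weston's 2009 thesis.
We deduce that a transitive $n$-Venn diagram exists if and only if $n$ is a prime or a power of two.
We also show that for every $n$ there is a simple Venn diagram of $n$ congruent convex curves in the plane.
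\end{abstract}

\section{Introduction}

Consider $n \ge 2$ simple closed curves, in the plane or on the sphere, any two of which share only finitely many points.
They form an \emph{$n$-Venn diagram} if, however we choose one open side of each curve, the intersection of the chosen sides is non-empty and connected.
These $2^n$ intersections are the \emph{regions}.
The diagram is \emph{simple} if no point lies on three curves.
A \emph{symmetry} of a diagram on the sphere is an isometry that permutes its curves, and the diagram is \emph{transitive} if any curve can be taken to any other by a symmetry.

Henderson observed in 1963 that the curves of a plane $n$-Venn diagram can be permuted cyclically by a rotation only when $n$ is prime \cite{He}; a complete proof is in \cite{WW}.
Four decades later Griggs, Killian and Savage proved that such a diagram exists for every prime \cite{GKS}.
Their diagrams are not simple in general, although simple examples have now been found for the primes up to 23 (see \cite{Dz}).
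For composite $n$, weaker forms of symmetry in the plane are studied in \cite{RW06}.

The sphere has more finite isometry groups than the plane, and the survey of Ruskey and Weston asks for symmetric diagrams that take advantage of them \cite{RW}.
There are diagrams invariant under any prescribed involution for all $n$ \cite{RW11}, and simple diagrams with groups of order eight for $n>4$ \cite{MR8}.
Groups of bounded order, however, can be transitive only when $n$ is small.

The work closest to ours is the thesis of Weston \cite{We}.
He considered \emph{rotary reflections}, that is, rotations about the polar axis followed by reflection in the equatorial plane.
He took the first steps towards diagrams with such a symmetry of order $2n$, for $n$ a prime or a power of two, and left the general construction open.
The choice of symmetry below is his, and we claim no novelty for the smallest cases.
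We construct these diagrams for all powers of two (Theorem \ref{thm:power}).
We then show that no other composite $n$ is possible, whatever the group, so that the values of $n$ admitting a transitive diagram are completely determined (Theorem \ref{thm:all}).

As in \cite{GKS}, we work with the dual of the diagram, a plane graph on the vertices of the hypercube, and we draw one vertex from each orbit of the symmetry inside a wedge.
The difficulty is to choose these representatives so that they can be drawn.
In \cite{GKS} this is done with symmetric chains.
Here it is done by a recursion that doubles $n$.

\section{Lenses}

The vertices of the hypercube $Q_n$ are the binary words of length $n$, and two words are adjacent if they differ in one coordinate.
We compare words coordinatewise.
A \emph{half} of $Q_n$ is a set $\{x : x_i=c\}$, where $c \in \{0,1\}$.
The \emph{interval} $[p,q]$ consists of the words that agree with $p$ in every coordinate where $p$ and $q$ agree.

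Let $K$ be a graph whose vertices are words of length $n$; its edges need not be edges of $Q_n$.
We call $K$ a \emph{Venn graph} if it is connected and every half induces a subgraph of $K$ that is connected or empty.
This is the usual connectivity condition for the dual of a Venn diagram (see, for example, \cite{BGMV}).

\begin{definition}
A set $X$ of words is a \emph{lens} with \emph{ends} $p,q \in X$ if $X \subseteq [p,q]$ and $X$ is the vertex set of a Venn subgraph of the hypercube that is planar even after an edge $pq$ is added.
A single word is a lens with $p=q$.
\end{definition}

Thus the graph of a lens can be drawn in a closed disc, with its ends on the boundary and everything else inside.
Two adjacent words form a lens.
The next lemma says that any lens can be used as if it were an edge.

\begin{lemma}\label{lem:sub}
Let $K$ be a Venn graph.
For each edge $e=pq$ of $K$ let $X_e$ be a lens with ends $p,q$, and suppose that the sets $X_e \setminus \{p,q\}$ are disjoint from one another and from the vertex set of $K$.
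Replace each $e$ by the graph of $X_e$.
The result $G$ is a Venn subgraph of the hypercube.
If $K$ has vertices $y,z$ such that $K$ lies in $[y,z]$ and $K+yz$ is planar, then the vertex set of $G$ is a lens with ends $y,z$.
\end{lemma}

\begin{proof}
Clearly $G$ is connected.
Let $H$ be a half, and let $e=pq$.
If $x \in X_e \cap H$, then $H$ contains $p$ or $q$, because $x \in [p,q]$.
Hence $x$ is joined within $H$ to a vertex of $K$.
If $H$ contains both $p$ and $q$, then it contains $X_e$, so $p$ and $q$ are joined within $H$.
Since $K$ is a Venn graph, so is $G$.
For the last statement, note that $[p,q] \subseteq [y,z]$, and draw each lens in a thin disc along the edge that it replaces.
\qed
\end{proof}

\begin{remark}\label{rem:extend}
Let $X$ be a lens with distinct ends $p,q$, let $p'$ be adjacent to $p$, and let $q'$ be adjacent to $q$.
If no coordinate changes more than once along $p',p,q,q'$, then Lemma \ref{lem:sub}, applied to this path, shows that $X \cup \{p',q'\}$ is a lens with ends $p',q'$.
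\end{remark}

We regard a pair $(x,y)$ of words as one longer word.
The notions above are unchanged when coordinates are permuted or complemented, so for now the order of the coordinates does not matter.

\begin{definition}
A set $Z$ of words is \emph{stable} with ends $b,t$ if, for every lens $X$ with ends $p,q$, the product $X \times Z$ is a lens with ends $(p,b),(q,t)$.
\end{definition}

Taking $X$ to consist of the empty word, we see that a stable set is a lens.
Since the ends of $X$ may be named in either order, $X \times Z$ is also a lens with ends $(q,b),(p,t)$.

Two pairs of integers \emph{interlace} if they can be written $\{i,k\}$ and $\{j,l\}$ with $i<j<k<l$.

\begin{lemma}\label{lem:list}
Let $z_1,\ldots,z_N$ be distinct words.
Suppose that for each $i>1$ the word $z_{d(i)}$ is obtained from $z_i$ by changing a $1$ to a $0$, and that for each $i<N$ the word $z_{u(i)}$ is obtained from $z_i$ by changing a $0$ to a $1$.
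If no two of the pairs $\{i,d(i)\}$ interlace, and no two of the pairs $\{i,u(i)\}$ interlace, then $\{z_1,\ldots,z_N\}$ is stable with ends $z_1,z_N$.
\end{lemma}

\begin{proof}
Iterating $d$ leads to $1$ and iterating $u$ leads to $N$, so $z_1 \le z_i \le z_N$.
Let $X$ be a lens with ends $p \ne q$.
Place $(p,z_i)$ at the point $(i,0)$ of the plane and $(q,z_i)$ at $(i,1)$, and join them by a vertical edge.
Join $(p,z_i)$ to $(p,z_{d(i)})$ by a semicircle below the lower row, and $(q,z_i)$ to $(q,z_{u(i)})$ by a semicircle above the upper row.
This gives a plane graph $K$ with $(p,z_1)$ and $(q,z_N)$ on its outer face.

Each row induces a tree, and a half defined by a coordinate of the first factor contains both rows, one row, or no vertex.
If a half requires a coordinate of the second factor to be $0$, then each of its vertices reaches $(p,z_1)$ within it, using a vertical edge if necessary and then lower semicircles.
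If it requires a $1$, each of its vertices reaches $(q,z_N)$ in the same way.
So $K$ is a Venn graph.
Now apply Lemma \ref{lem:sub}, replacing the $i$th vertical edge by $X \times \{z_i\}$.
If $X$ is a single word, contract the vertical edges instead.
\qed
\end{proof}

\section{Transitive $2^k$-Venn diagrams}

Let $n \ge 4$ be a power of two, and let $\sigma$ be the complemented cyclic shift
\[
\sigma(x_1x_2\cdots x_n)=\overline{x_n}\,x_1\cdots x_{n-1}.
\]
This automorphism of $Q_n$ has order $2n$, and $\sigma^n$ complements every word.
Every non-trivial subgroup of $\langle\sigma\rangle$ contains $\sigma^n$, so every orbit has $2n$ words.
A \emph{transversal} is a set with exactly one word from each orbit.

Two orbits play a special role.
With subscripts modulo $2n$, put
\[
v_i=\sigma^i(00\cdots0), \qquad w_i=\sigma^{i-1}(010\cdots0),
\]
and call the corresponding orbits $V$ and $W$.
For $0 \le i \le n$ we have $v_i=1^i0^{n-i}$ and $v_{n+i}=0^i1^{n-i}$.
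Thus $v_0,v_1,\ldots,v_{2n-1}$ is a cycle, and each half meets it in $n$ consecutive words.
The word $w_i$ completes $v_{i-1},v_i,v_{i+1}$ to a $4$-cycle.

\begin{definition}
Let $n \ge 8$.
A \emph{bridge} in $Q_n$ is a lens with ends $v_0,v_{n+1}$ whose remaining words consist of one word from each orbit other than $V$ and $W$.
A \emph{sector} in $Q_n$ is a set $S$, disjoint from $V$, for which there are words $b,t \in S$ and $r \in V$ such that
\begin{itemize}
\item[(a)] $S \cup \{r\}$ is a transversal;
\item[(b)] both $S$ and $S \cup \{r\}$ are stable with ends $b,t$;
\item[(c)] $b$ is adjacent to $v_0$, $t$ is adjacent to $v_{n+1}$, and $b \le t \le v_{n+1}$.
\end{itemize}
\end{definition}

The diagram will be assembled from bridges, and sectors carry the induction.
We begin with $n=8$, where there are 16 orbits.
To tell them apart, observe that $\sigma$ rotates the cyclic word $x\overline{x}$.
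The run lengths of this cyclic word form a sequence repeated twice, and we call that sequence, taken up to rotation, the \emph{code} of $x$.
In practice one lists the run lengths of $x$, and merges the first and last of them if $x_1 \ne x_n$.
For example, $00010011$ has runs $3,1,2,2$, and its code is $512$, or equivalently $125$.
Words with different codes lie in different orbits.
The codes of $V$ and $W$ are $8$ and $116$.

\begin{table}
\centering
\caption{A transversal of $Q_8$.}
\label{tab:eight}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{rclrr|rclrr}
$i$ & $z_i$ & code & $d(i)$ & $u(i)$ & $i$ & $z_i$ & code & $d(i)$ & $u(i)$\\ \hline
1 & 00000010 & 116     & -- & 2  &  9 & 00100011 & 134   & 8  & 11\\
2 & 00000011 & 8       & 1  & 4  & 10 & 00110010 & 11222 & 8  & 11\\
3 & 00010010 & 11312   & 1  & 4  & 11 & 00110011 & 224   & 10 & 13\\
4 & 00010011 & 125     & 3  & 6  & 12 & 00110110 & 12122 & 10 & 13\\
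5 & 01010010 & 1111112 & 3  & 6  & 13 & 00110111 & 152   & 12 & 16\\
6 & 01010011 & 11123   & 5  & 7  & 14 & 01110010 & 11132 & 10 & 15\\
7 & 01010111 & 11114   & 6  & 16 & 15 & 01110011 & 233   & 14 & 16\\
8 & 00100010 & 11213   & 1  & 9  & 16 & 01110111 & 143   & 15 & --
\end{tabular}
\end{table}

\begin{lemma}\label{lem:eight}
There is a sector and a bridge in $Q_8$.
\end{lemma}

\begin{proof}
The 16 words of Table \ref{tab:eight} have different codes, so they form a transversal.
The columns $d$ and $u$ satisfy the hypotheses of Lemma \ref{lem:list}.
They still do if we delete $z_2$, set $u(1)=3$, and renumber.
Hence the words other than $z_2$ form a sector, with $b=z_1$, $t=z_{16}$ and $r=z_2$.

For the bridge, join $v_0=00000000$ to $v_9=01111111$ by two increasing paths, whose inner vertices and their codes are as follows.
\[
\begin{array}{c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
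00100000 & 00101000 & 00101010 & 00111010 & 01111010 & 01111011\\
(152) & (11132) & (1111112) & (11123) & (11114) & (134)\\[4pt]
00000100 & 00100100 & 00100101 & 01100101 & 01100111 & 01110111\\
(125) & (12122) & (11312) & (11222) & (224) & (143)
\end{array}
\]
The two paths form a cycle.
Inside it, join $00100010$ (code $11213$) to $00100000$ and $00101010$.
Outside it, join $00111000$ (code $233$) to $00101000$ and $00111010$.
An edge $v_0v_9$ can still be added without a crossing.
Every vertex has a decreasing path to $v_0$ and an increasing path to $v_9$, so we have a lens.
Its 14 inner words have different codes, none of which is $8$ or $116$.
\qed
\end{proof}

\begin{lemma}\label{lem:double}
Let $m \ge 8$ be a power of two.
If there is a sector in $Q_m$, then there is a sector and a bridge in $Q_{2m}$.
\end{lemma}

\begin{proof}
We mark the objects that belong to $Q_{2m}$ with primes, and read the pair $(x,y)$ as the interleaved word $x_1y_1x_2y_2\cdots x_my_m$.
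Then
\[
\sigma'(x,y)=(\sigma y,x), \quad v'_0=(v_0,v_0), \quad v'_{2m+1}=(v_{m+1},v_m), \quad w'_1=(v_0,v_1).
\]
Let $S$ be a sector in $Q_m$, with $b,t,r$ as in the definition.
Put $R=S\cup\{r\}$, $S_j=\sigma^jS$ and $R_j=\sigma^jR$.
For $I \subseteq \{0,\ldots,m-1\}$ define
\[
Z_I=\bigl(S\times(V\cup S_0\cup\cdots\cup S_{m-1})\bigr)\;\cup\;\{(r,\sigma^jr) : j\in I\}.
\]

We first show that $Z_{\{0,\ldots,m-1\}}$ is a transversal.
The blocks $R_i\times R_j$, with $i,j$ taken modulo $2m$, partition $Q_{2m}$, and $\sigma'$ maps $R_i\times R_j$ to $R_{j+1}\times R_i$.
So the orbit of $R_0\times R_j$ consists of the $4m$ blocks whose second subscript exceeds the first by $j$ or by $-1-j$.
Since $\sigma'$ has order $4m$, the union of the blocks $R_0\times R_j$ with $0\le j<m$ is a transversal.
Now
\[
R_0\times R_j=(S\times S_j)\cup(S\times\{\sigma^jr\})\cup(\{r\}\times S_j)\cup\{(r,\sigma^jr)\}.
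\]
Replace $\{r\}\times S_j$ by its image under $(\sigma')^{-2j-1}$, which is $S\times\{\sigma^{-1-j}r\}$.
Doing this for $0\le j<m$ turns the union into $Z_{\{0,\ldots,m-1\}}$, as required.
Note that $(r,r)\in V'$ and $(r,\sigma r)\in W'$.

Next we show that every $Z_I$ is stable with ends $(b,v_0),(t,v_m)$.
Let $A$ be a lens with ends $a_0,a_1$.
Both $X=A\times S$ and $X^+=A\times R$ are lenses with ends $p=(a_0,b)$ and $q=(a_1,t)$, and $p\ne q$ because $|S|>1$.
Let $K$ be the graph with vertices $p_i=(p,v_i)$ and $q_i=(q,v_i)$, for $0\le i\le 2m-1$, and with the following edges.
\begin{itemize}
\item The \emph{rails} $p_ip_{i+1}$ and $q_iq_{i+1}$, for $0\le i\le 2m-2$.
\item The \emph{rungs} $p_iq_i$, for $0\le i\le 2m-1$.
\item The \emph{diagonals} $e_j=p_jq_{j+m+1}$, for $0\le j\le m-2$, and $e_{m-1}=q_{m-1}p_0$.
\end{itemize}
Since $v_m$ is the complement of $v_0$, the graph $K$ lies in $[p_0,q_m]$.

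The rails and rungs form a ladder, so $K$ is connected.
A half defined by a coordinate of the first factor contains the whole ladder, one side of it, or no vertex.
A half defined by a coordinate of the second factor contains $p_i$ and $q_i$ for $m$ cyclically consecutive values of $i$.
Either these give a single piece of the ladder, or they are $0,\ldots,j$ and $j+m+1,\ldots,2m-1$ for some $0\le j\le m-2$.
In the latter case $e_j$ joins the two pieces.
Hence $K$ is a Venn graph.

To draw $K+p_0q_m$, put the vertices in a rectangular array:
\[
\begin{array}{l@{\qquad}l@{\qquad}c@{\qquad}l}
q_0 & q_1 & \cdots & q_{m-1}\\
p_0 & p_1 & \cdots & p_{m-1}\\
q_m & q_{m+1} & \cdots & q_{2m-1}\\
p_m & p_{m+1} & \cdots & p_{2m-1}
\end{array}
\]
The rungs, the rails within a row, and $e_0,\ldots,e_{m-2}$ are drawn as straight segments, and no two of them cross.
The four remaining edges are $p_{m-1}p_m$, $q_{m-1}q_m$, $q_{m-1}p_0$ and $p_0q_m$.
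Their ends occur around the rectangle in the order $q_{m-1},p_{m-1},p_m,q_m,p_0$, so they can be drawn outside it without crossings.

We now apply Lemma \ref{lem:sub}.
The rails are edges of the hypercube and are kept.
The rung $p_iq_i$ is replaced by $X^+\times\{v_i\}$ if $v_i=\sigma^jr$ for some $j\in I$, and by $X\times\{v_i\}$ otherwise.
The diagonal $e_j$ is replaced by $X\times S_j$ together with the two ends of $e_j$.
To see that this is a lens, note that $S_j$ is stable with ends $\sigma^jb,\sigma^jt$.
For $j\le m-2$, condition (c) allows us to apply Remark \ref{rem:extend} to
\[
(p,v_j),\quad (p,\sigma^jb),\quad (q,\sigma^jt),\quad (q,v_{j+m+1}).
\]
For $j=m-1$ we use the same four words with $p$ and $q$ exchanged, recalling that $v_{2m}=v_0$.
The disjointness required by Lemma \ref{lem:sub} holds because $V,S_0,\ldots,S_{m-1}$ are disjoint.
The resulting vertex set is exactly $A\times Z_I$, which is therefore a lens with ends $p_0,q_m$.
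So $Z_I$ is stable.

Finally, the ends $(b,v_0)$ and $(t,v_m)$ satisfy (c) in $Q_{2m}$.
Hence $Z_{\{1,\ldots,m-1\}}$ is a sector, with $r'=(r,r)$.
By Remark \ref{rem:extend}, the set $Z_{\{2,\ldots,m-1\}}\cup\{v'_0,v'_{2m+1}\}$ is a bridge.
\qed
\end{proof}

For example, the sector of Table \ref{tab:eight} has 15 words, and it gives a transversal of $Q_{16}$ with $15(16+8\cdot15)+8=2048=2^{16}/32$ words.

\begin{theorem}\label{thm:power}
If $n\ge2$ is a power of two, then there is an $n$-Venn diagram on the sphere whose curves are permuted cyclically by a rotary reflection of order $2n$.
\end{theorem}

\begin{proof}
Let $g$ be the rotary reflection with angle $\pi/n$.
For $n=2$, take two perpendicular great circles through the poles.
For $n=4$, put $s=0$ and $B=\{v_0,v_1\}$; here $V$ and $W$ are the only orbits.
For $n\ge8$, put $s=n$ and let $B$ be a bridge, which exists by Lemmas \ref{lem:eight} and \ref{lem:double}.
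In both cases $\tau=\sigma^{s+1}$ generates $\langle\sigma\rangle$, and $B$ is a lens with ends $v_0,\tau v_0$.

Put $(a_i,c_i)=(v_i,w_i)$ for even $i$ and $(a_i,c_i)=(w_i,v_i)$ for odd $i$.
The $a_i$ and the $c_i$ form two disjoint cycles of length $2n$.
Each is obtained from the cycle $V$ by exchanging the order of pairs of consecutive steps, so every coordinate changes exactly twice around it.
Draw the first cycle along a northern parallel, with $a_i$ at longitude $i\pi/n$.
Draw the second along the mirror image of that parallel, with $c_i$ at longitude $(i-s)\pi/n$.
Since $\tau a_i=c_{i+s+1}$ and $\tau c_i=a_{i+s+1}$, the isometry $g$ acts on these vertices as $\tau$ does.

Let $K$ consist of the two cycles and the $2n$ edges $v_iv_{i+s+1}$.
Each of these edges joins one cycle to the other, because $s+1$ is odd.
A half meets each cycle in a path, and it contains $v_i,\ldots,v_{i+n-1}$ for some $i$.
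So it contains one of the joining edges, namely $v_iv_{i+1}$ if $s=0$ and $v_{i+n-1}v_i$ if $s=n$.
Thus $K$ is a Venn graph.
Replace the joining edges by the lenses $\tau^jB$, for $0\le j<2n$.
Their inner words partition the complement of $V\cup W$, so Lemma \ref{lem:sub} gives a Venn subgraph $G$ containing all of the vertices of $Q_n$.

The two parallels and the meridians $0$ and $\pi/n$ bound a box that has $v_0$ and $\tau v_0$ at opposite corners.
Draw the graph of $B$ in this box, touching the boundary only at those corners, and apply the powers of $g$.
This draws $G$ without crossings, and $g$ acts on the drawing as $\tau$.

The dual $G^*$ can also be drawn so that it is invariant under $g$.
Every non-trivial subgroup of $\langle g\rangle$ contains the half-turn $g^n$.
The half-turn fixes no edge of $G$.
It fixes no face other than the two polar caps, since every other face lies within two consecutive boxes.
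We may therefore choose a crossing point on one edge from each orbit, draw $G^*$ inside one non-polar face from each orbit, and extend by the powers of $g$.
In the caps we join the crossing points to the poles along meridians.

Consider the edges of $G$ that change coordinate $i$.
They form a minimal cut, since both halves for this coordinate induce connected subgraphs.
Their duals therefore form a simple closed curve $C_i$, and the two halves lie on opposite sides of it.
Every edge of $G^*$ belongs to exactly one $C_i$, so the curves meet only at the finitely many vertices of $G^*$.
Since $G$ is connected, each face of $G^*$ contains exactly one word.
Hence each choice of sides of $C_1,\ldots,C_n$ gives exactly one face, and we have a Venn diagram.
Finally, $g$ takes $C_i$ to $C_{i+1}$, with subscripts modulo $n$, because $s+1\equiv1 \pmod n$.
\qed
\end{proof}

\section{The other values of $n$}

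Henderson's condition comes from the fact that a rotation can fix very few regions.
This remains true on the sphere.
The new possibility there is that a symmetry may exchange the two sides of a curve, but only a symmetry of even order can do so.

\begin{lemma}\label{lem:rot}
Let $h$ be a rotation, other than the identity, that is a symmetry of a Venn diagram on the sphere.
Then $h$ has finite order and maps at most two regions to themselves.
If its order is odd, then it permutes the curves in a single cycle.
\end{lemma}

\begin{proof}
Any two curves meet, since two disjoint curves cut the sphere into only three parts.
Take the fixed points of $h$ as the poles.
If $h$ had infinite order, then a power of $h$ of infinite order would preserve every curve.
Every curve would then be a parallel, and distinct parallels do not meet.

Suppose that $hU=U$ for a region $U$ that contains neither pole.
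Choose a path in $U$ from a point $z$ to $hz$.
Its change in longitude is not zero, so its images under the powers of $h$ form a closed path in $U$ with non-zero winding number about the axis.
This path separates the poles.
But the complement of $U$ contains both poles and is connected, because the union of the curves is connected.
Thus every invariant region contains a pole, and there are at most two.

Now let $h$ have odd order, and let it have $c$ cycles on the curves.
A power of $h$ that preserves a curve has odd order, so it preserves each side of that curve.
We may therefore choose a side of one curve in each cycle and carry the choice around the cycle by $h$.
This gives $2^c$ invariant regions, and so $c=1$.
\qed
\end{proof}

\begin{theorem}\label{thm:all}
There is a transitive $n$-Venn diagram on the sphere if and only if $n$ is a prime or a power of two.
\end{theorem}

\begin{proof}
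For a power of two we have Theorem \ref{thm:power}.
For a prime $n$, there is a plane $n$-Venn diagram whose curves are permuted cyclically by a rotation \cite{GKS}.
Lift it to the sphere by a stereographic projection that sends the center of rotation to a pole.

Conversely, consider a transitive diagram, and suppose that an odd prime $p$ divides $n$.
The group of permutations induced on the curves has order divisible by $n$, so some symmetry $g$ induces a permutation of order $p$.
Its square is a rotation, which has finite order by Lemma \ref{lem:rot}.
For a suitable $k \ge 1$, the symmetry $g^{2^k}$ is thus a rotation of odd order, and it still induces a permutation of order $p$.
By Lemma \ref{lem:rot} this permutation is an $n$-cycle, so $n=p$.
\qed
\end{proof}

\section{Final Thoughts}

In the diagrams of Theorem \ref{thm:power} every curve passes through both poles.
No other choice of group would avoid this.

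\begin{theorem}\label{thm:poles}
In a transitive $n$-Venn diagram with $n$ composite, there are two antipodal points that lie on all of the curves.
In particular, the diagram is not simple.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:all}, $n$ is a power of two and $n\ge4$.
Let $\Gamma$ be the group of symmetries, and let $\Gamma^+$ be its subgroup of rotations, which has index at most two.
By Lemma \ref{lem:rot}, $\Gamma^+$ acts faithfully on the regions, so it is finite.
It has no non-trivial element of odd order, since such an element would induce a cycle of even length $n$.
Hence $\Gamma$ is a finite $2$-group of order at least four.
Its non-trivial normal subgroup $\Gamma^+$ therefore contains a half-turn $h$ that is central in $\Gamma$.

The half-turn has at least $n/2\ge2$ cycles on the curves.
If it did not exchange the sides of any curve, it would have at least four invariant regions, contrary to Lemma \ref{lem:rot}.
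So it exchanges the sides of some curve.
Since $h$ is central and $\Gamma$ is transitive, it exchanges the sides of every curve.
Its two fixed points must then lie on every curve.
\qed
\end{proof}

For $n=4$, each of the eight other intersection points of our diagram lies on only two curves.
We expect that this can be achieved in general.

\begin{conjecture}
If $n$ is a power of two, then there is a transitive $n$-Venn diagram in which no point other than the poles lies on three curves.
\end{conjecture}

We have not addressed the other case of Weston's problem, which asks for a rotary reflection of order $2n$ when $n$ is an odd prime.
Our recursion depends on splitting the coordinates into two equal sets, and it does not apply there.

The curves of a transitive diagram are congruent, and one may ask whether congruence alone places any restriction on $n$.
It does not, even for simple diagrams of convex curves in the plane.
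We know of no earlier proof of this for general $n$.

Suppose that $n$ curves each meet every ray from the origin once.
As the ray turns, record the \emph{order} of the curves along it, from the outside in, and write $i$ whenever the curves in positions $i$ and $i+1$ cross.
For such a crossing sequence $\alpha$, let $\alpha^{r+}$ be its reversal with every entry increased by one.
The pattern $\alpha,\delta,\alpha^{r+}$ in the next proof is the crosscut symmetry of Mamakani and Ruskey \cite{MR}; a similar doubling step is used in \cite{BKMRV}.

\begin{lemma}\label{lem:opposite}
For every $n$ there is a simple $n$-Venn diagram of this kind in which two rays meet the curves in opposite orders.
\end{lemma}

\begin{proof}
Let $\alpha_1$ be empty, and let $\alpha_{n+1}=\alpha_n,\delta_n,\alpha_n^{r+}$, where $\delta_n=n,n-1,\ldots,1$.
We claim that $\alpha_n$, started from the order $1,\ldots,n$, has three properties.
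It ends with the order $n,1,\ldots,n-1$.
Each proper non-empty set of curves is an initial segment of the order during exactly one unbroken stretch.
Two opposite orders occur.

These hold for $n=1$.
In $\alpha_{n+1}$ the new curve is innermost while the old curves perform $\alpha_n$.
It then crosses all of them, and it is outermost while they perform $\alpha_n$ backwards.
This gives the first property.
Each set without the new curve has one stretch, which ends during $\alpha_n$ or $\delta_n$.
Each set with the new curve has one stretch, which begins during $\delta_n$ or $\alpha_n^{r+}$.
Lastly, if an order $\pi$ and its reverse $\pi^r$ occur in $\alpha_n$, then $(\pi,n+1)$ and $(n+1,\pi^r)$ occur in $\alpha_{n+1}$.
This proves the claim.

Append $1,2,\ldots,n-1$ to $\alpha_n$.
These crossings restore the starting order, and they only end the stretches of the last order and begin those of the first.
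Wrapping the sequence once around the origin therefore gives exactly one region for each set of curves.
\qed
\end{proof}

\begin{theorem}\label{thm:congruent}
For every $n$ there is a simple $n$-Venn diagram in the plane whose curves are convex and congruent.
\end{theorem}

\begin{proof}
Relabel the curves of Lemma \ref{lem:opposite} so that the two opposite orders are the orders of the functions $i\sin\theta$, $1\le i\le n$, on $(0,\pi)$ and on $(\pi,2\pi)$.
The two rays split the cyclic crossing sequence into two parts.
For $0<\eta<\pi/(2n)$, draw these parts in the rectangles $|\theta|\le\eta$, $|y|\le n\eta$ and $|\theta-\pi|\le\eta$, $|y|\le n\eta$, in place of the graphs $y=i\sin\theta$.
We obtain smooth $2\pi$-periodic functions $f_i$ such that the graphs of $i\sin\theta+f_i(\theta)$ have the required crossing sequence and all crossings are transversal.
Here $|f_i|\le2n\eta$, and $f_i$ vanishes at distance $\eta$ or more from the multiples of $\pi$.

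Put $\theta_i=i\pi/n$, and define
\[
f(\theta)=\sum_{j=1}^n f_j(\theta-\theta_j), \qquad F_i(\theta)=i\sin\theta+f(\theta+\theta_i).
\]
The function $F_i$ differs from $i\sin\theta+f_i(\theta)$ by at most $2n^2\eta$, and only where $\theta$ is more than $\pi/(2n)$ from the multiples of $\pi$.
There the original graphs are at least $\sin(\pi/(2n))$ apart.
So for small $\eta$ the graphs of the $F_i$ have exactly the same crossings.

Fix such an $\eta$, and let $C$ be the curve with polar equation $\rho=1+\varepsilon f(\theta)$.
It is convex for small $\varepsilon>0$, since its curvature tends uniformly to $1$ as $\varepsilon\to0$.
Rotate $C$ by $-\theta_i$ and translate it by $(0,i\varepsilon)$.
The resulting curve has polar equation $\rho=1+\varepsilon(F_i(\theta)+E_i(\theta))$, where $E_i$ and its derivative are $O(\varepsilon)$ uniformly in $\theta$.
An arrangement with transversal crossings and no triple points keeps its combinatorial type under sufficiently small perturbations of this kind.
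Hence for small $\varepsilon$ these $n$ copies of $C$ form a simple Venn diagram.
\qed
\end{proof}

\end{document}
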